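# A one-page proof of the twisted Frobenius–Schur theorems for Hopf algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sage and Vega proved three theorems on the twisted Frobenius–Schur indicators of a semisimple Hopf algebra: a trace formula, the twisted Frobenius–Schur theorem, and a formula for the regular representation. We deduce all three from a two-line description of invariant tensors and the trace of a rank-one map. The only structural input is the Larson–Radford theorem $S^2=\mathrm{id}$, which the earlier proofs also use. An appendix derives it from the same identities, so no theorem about Hopf algebras is assumed.

## 1. The theorem

Let $H$ be a semisimple Hopf algebra over an algebraically closed field $k$ of characteristic $0$. We write $\Delta(h)=h_1\otimes h_2$, omitting summation signs. Let $\Lambda$ be the normalized integral, that is, the central idempotent of the trivial module:
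$$h\Lambda=\Lambda h=\varepsilon(h)\Lambda,\qquad \varepsilon(\Lambda)=1.$$
The algebra $H$ is finite-dimensional, and its antipode satisfies $S^2=\mathrm{id}$ ([LR1, LR2]; see the appendix).

Fix $m\ge1$, a Hopf automorphism $\tau$ with $\tau^m=\mathrm{id}$, and a finite-dimensional module $(V,\rho)$ with character $\chi$. The twisted indicator is
$$\nu_m(\chi,\tau)=\chi\big(\Lambda_1\,\tau(\Lambda_2)\cdots\tau^{m-1}(\Lambda_m)\big).$$
Let $V_i$ be the space $V$ with $h$ acting as $\rho(\tau^i(h))$, and put
$$W=V_0\otimes\cdots\otimes V_{m-1},\qquad \alpha(v_1\otimes\cdots\otimes v_m)=v_2\otimes\cdots\otimes v_m\otimes v_1.$$
A vector $w$ in a module is *invariant* if $hw=\varepsilon(h)w$ for all $h$, and $W^H$ denotes the space of invariants in $W$. For $m=2$, the *twisted dual* $V^\dagger$ is $V^*$ with $h$ acting as the transpose $\rho(\tau S(h))^t$.

**Theorem** (Sage–Vega [SV, Theorems 3.5, 4.3 and 5.1]).

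**(A)** *The rotation $\alpha$ preserves $W^H$, and $\nu_m(\chi,\tau)=\operatorname{tr}(\alpha|_{W^H})$. In particular, $\nu_m(\chi,\tau)$ is a sum of $m$-th roots of unity.*

**(B)** *Let $m=2$ and let $V$ be simple. Then $\nu_2(\chi,\tau)\in\{0,1,-1\}$, and it is nonzero if and only if $V\cong V^\dagger$. It equals $1$ (respectively $-1$) if and only if there is a nonzero symmetric (respectively skew-symmetric) $H$-map $V\to V^\dagger$.*

**(C)** *The character $\chi_R$ of the left regular module satisfies $\nu_m(\chi_R,\tau)=\operatorname{tr}\Omega$, where*
$$\Omega(h)=S\big(\tau^{m-1}(h_1)\,\tau^{m-2}(h_2)\cdots\tau(h_{m-1})\big).$$

When $m=1$, an empty product of Sweedler components of $h$ means $\varepsilon(h)1$.

## 2. Earlier proofs and what is new

For $\tau=\mathrm{id}$, part (B) is due to Linchenko and Montgomery [LM], and parts (A) and (C) to Kashina, Sommerhäuser and Zhu [KSZ]. Twisted indicators for groups are treated in [KM, BG]. I know of three routes to the general statements.

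- **Sage and Vega [SV]** prove that $\alpha$ commutes with the action of $\Lambda$ on $W$. This uses the cocommutativity of $\Lambda$, the equality $\tau(\Lambda)=\Lambda$, and a twisted cyclic identity in $H^{\otimes m}$. They obtain (B) through twisted double duals, and (C) by transporting $\alpha$ to $H^{\otimes(m-1)}$ and contracting indices.
- **Shimizu [Sh]** obtains (B) from a theory of categories with duality and a character formula for separable pivotal algebras. That framework concerns the second indicator.
- **Montgomery, Vega and Witherspoon [MVW, §§4–5]** identify twisted indicators with ordinary indicators of a smash coproduct, to which the untwisted theorems can be applied. They also compute $\operatorname{tr}\Omega$ from Radford's trace formula [R2]. This gives (C) once $\chi_R$ is identified with an integral of $H^*$ and $S(\Lambda)=\Lambda$ is used.

What is new here is the proof, which makes three simplifications.

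1. Part (A) needs only $\alpha(W^H)\subseteq W^H$, and this inclusion needs no integral. Invariance can be written as one equation that is symmetric in two tensor factors. The cocommutativity, $\tau$-invariance and cyclic identity for $\Lambda$ all drop out.
2. For $m=2$, that same equation is the definition of an $H$-map $V^\dagger\to V$. So (B) needs no duality formalism or orthogonality relations.
3. Part (C) is a single rank-one computation on $H$. It needs no tensor powers, no integral of $H^*$, and no quoted trace formula.

The individual identities are classical. Lemma 1 is a concrete form of the duality behind the rotation operator of Ng and Schauenburg [NS]. Its versions for $\Delta(\Lambda)$ are in [LR1, Lemma 1.2]. The last step of (A) is that of [KSZ, §2.3], and identity (4), which we prove directly, is a special case of Radford's formula.

## 3. The proof

All traces are computed by one rule:

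**(T)** *A linear map $x\mapsto\sum_i\varphi_i(x)v_i$, where the $\varphi_i$ are linear forms, has trace $\sum_i\varphi_i(v_i)$.*

**Lemma 1.** *Let $X,Y$ be modules over any Hopf algebra. A tensor $w\in X\otimes Y$ is invariant if and only if*
$$(1\otimes h)\,w=(S(h)\otimes1)\,w\qquad\text{for all }h.\tag{1}$$

*Proof.* If $w$ is invariant, then $(1\otimes h)w=(S(h_1)\otimes1)(h_2\otimes h_3)w=(S(h)\otimes1)w$. Conversely, (1) gives $(h_1\otimes h_2)w=(h_1S(h_2)\otimes1)w=\varepsilon(h)w$. ∎

**Proof of (A).** Since $S^2=\mathrm{id}$, replacing $h$ by $S(h)$ shows that condition (1) is symmetric in the two factors. Taking $X=V_0$ and $Y=V_1\otimes\cdots\otimes V_{m-1}$, we see that $\alpha$ sends invariants of $W$ to invariants of
$$Y\otimes V_0=V_1\otimes\cdots\otimes V_m.$$
On this module $h$ acts as $\tau(h)$ acts on $W$. Since $\tau$ is bijective and $\varepsilon\tau=\varepsilon$, the two modules have the same invariants. Thus $\alpha$ preserves $W^H$.

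Let $P$ be the action of $\Lambda$ on $W$. Then $\alpha P$ maps $W$ into $W^H$ and agrees with $\alpha$ on $W^H$, so $\operatorname{tr}(\alpha|_{W^H})=\operatorname{tr}(\alpha P)$. This equals $\nu_m(\chi,\tau)$ because
$$\operatorname{tr}\big(\alpha\circ(f_1\otimes\cdots\otimes f_m)\big)=\operatorname{tr}(f_1\cdots f_m)\qquad(f_i\in\operatorname{End}V).\tag{2}$$
To check (2), we may take $f_i=\varphi_i(\cdot)v_i$ by multilinearity. Then both sides are $\varphi_1(v_2)\varphi_2(v_3)\cdots\varphi_m(v_1)$ by (T). The last assertion of (A) follows from $\alpha^m=\mathrm{id}$. ∎

**Proof of (B).** Choose a basis of $V$ and write tensors in $V\otimes V$ as square matrices $M$. Then $a\otimes b$ acts by $M\mapsto aMb^t$, and $\alpha$ is transposition. Equation (1), with $S(h)$ in place of $h$, reads
$$M\,\rho(\tau S(h))^t=\rho(h)\,M.$$
So $W^H=\operatorname{Hom}_H(V^\dagger,V)$.

Since $V$ is simple and $\dim V^\dagger=\dim V$, a nonzero $H$-map between them, in either direction, is invertible. If $V\not\cong V^\dagger$, there is no such map, and (A) gives $\nu_2(\chi,\tau)=0$.

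Otherwise, by Schur's lemma, $W^H$ is spanned by one invertible matrix $M$, and $\operatorname{Hom}_H(V,V^\dagger)$ is spanned by $M^{-1}$. Now (A) says that $M^t=\nu M$, where $\nu=\nu_2(\chi,\tau)$. Hence $\nu=\pm1$ and $(M^{-1})^t=\nu M^{-1}$. ∎

**Proof of (C).** From $\Lambda h=\varepsilon(h)\Lambda$ we get the mirror image of (1):
$$\Lambda_1h\otimes\Lambda_2=\Delta(\Lambda h_1)\,(1\otimes S(h_2))=\Lambda_1\otimes\Lambda_2S(h).\tag{3}$$
We claim that every linear map $F:H\to H$ satisfies
$$\chi_R\big(\Lambda_1F(\Lambda_2)\big)=\operatorname{tr}(F\circ S).\tag{4}$$
By linearity we may take $F=\varphi(\cdot)c$. By (3), left multiplication by $\Lambda_1F(\Lambda_2)$ is
$$x\longmapsto\varphi(\Lambda_2)\,\Lambda_1cx=\varphi\big(\Lambda_2S(x)S(c)\big)\,\Lambda_1.$$
By (T), its trace is $\varphi(\Lambda_2S(\Lambda_1)S(c))$. Since $\Lambda_2S(\Lambda_1)=S(\Lambda_1S(\Lambda_2))=1$, this is $\varphi(S(c))=\operatorname{tr}(F\circ S)$, proving (4).

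Now take $F(h)=\tau(h_1)\tau^2(h_2)\cdots\tau^{m-1}(h_{m-1})$. The left side of (4) is $\nu_m(\chi_R,\tau)$. Also $F\circ S=\Omega$, because $S$ reverses products and coproducts and commutes with $\tau$. ∎

This completes the proof of the theorem.

## 4. Remarks

**Non-simple modules.** The first paragraph of the proof of (B) does not use simplicity. So for every $V$, the indicator $\nu_2(\chi,\tau)$ is the dimension of the space of symmetric $H$-maps $V^\dagger\to V$ minus that of the skew-symmetric ones. This is [SV, Proposition 4.6].

**Other fields.** The proofs of (A) and (C) work unchanged for a finite-dimensional semisimple Hopf algebra with $S^2=\mathrm{id}$ over any field. So does the proof of (B), provided $\operatorname{char}k\ne2$ and $\operatorname{End}_H(V)=k$.

**The input $S^2=\mathrm{id}$ cannot be avoided.** Suppose (A) holds for $m=2$, $\tau=\mathrm{id}$ and $V=H$. Then both $w=\Delta(\Lambda)$ and its flip are invariant, so Lemma 1 gives
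$$(h\otimes1)w=(1\otimes S(h))w=(S^2(h)\otimes1)w.$$
Applying $a\otimes b\mapsto aS(b)$ gives $h=S^2(h)$. Thus every proof of (A) must use or reprove the Larson–Radford theorem.

## Appendix. The Larson–Radford theorem

The earlier proofs take this theorem as known, and a reader who does the same can skip the appendix. It is included to show that no work is hidden in the citation. The strategy is the classical one of [R1, LR1, LR2]; see also [PQ].

Neither Lemma 1 nor (3) used $S^2=\mathrm{id}$. Applying Lemma 1 to $\Delta(\Lambda)\in H\otimes H$ gives
$$\Lambda_1\otimes h\Lambda_2=S(h)\Lambda_1\otimes\Lambda_2.\tag{5}$$
The product in $H^*$ is $(pq)(h)=p(h_1)q(h_2)$.

**Step 1: a nondegenerate form.** Define $\Phi:H^*\to H$ by $\Phi(p)=p(\Lambda_1)\Lambda_2$. Its image $J$ is finite-dimensional, and it is a left ideal by (5). Since $\Delta(\Lambda)\in H\otimes J$, it contains $S(\Lambda_1)\Lambda_2=1$. So $N=\dim H$ is finite and $\Phi$ is bijective.

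Put $\lambda=\Phi^{-1}(1)$. By (5) and (3),
$$\lambda(S(h)\Lambda_1)\Lambda_2=h,\qquad \lambda(\Lambda_1h)\Lambda_2=S(h).\tag{6}$$
The first identity shows that $S$ is bijective and that the form $\lambda(xy)$ is nondegenerate. Replace $h$ by $S(h)$ in the first identity and compare with the second. Since $\Phi$ is injective,
$$\lambda(xh)=\lambda(S^2(h)x).\tag{7}$$

**Step 2: $S$ has finite order.** Applying $\Delta$ to $\lambda(\Lambda_1)\Lambda_2=1$ gives $\Phi(\lambda p)=p(1)1$. Hence $\lambda p=p(1)\lambda$ for all $p$, that is, $\lambda(h_1)h_2=\lambda(h)1$.

Put $g=\Lambda_1\lambda(\Lambda_2)$. Then $\Phi(p\lambda)=p(\Lambda_1)\lambda(\Lambda_2)\Lambda_3=p(g)1$, so
$$p\lambda=p(g)\lambda\qquad(p\in H^*).\tag{8}$$
Thus $p\mapsto p(g)$ is an algebra homomorphism, which means that $g$ is grouplike. The grouplike elements are linearly independent and so form a finite group. By (3), (7) and (5),
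$$gh=\Lambda_1\lambda(\Lambda_2S(h))=\Lambda_1\lambda(S^3(h)\Lambda_2)=S^4(h)g.\tag{9}$$
Therefore the Hopf automorphism $\theta=S^{-2}$ has finite order.

**Step 3: $\operatorname{tr}\theta\ne0$.** By (7) and nondegeneracy, $\theta$ fixes the centre of $H$ pointwise. So it acts on each matrix block by conjugation by a matrix $u$, which can be rescaled to have finite order. Embed in $\mathbb C$ the subfield of $k$ generated by the roots of unity. The trace of $\theta$ on the block is then
$$\operatorname{tr}(u)\operatorname{tr}(u^{-1})=|\operatorname{tr}u|^2\ge0.$$
The block $k\Lambda$ contributes $1$, so $\operatorname{tr}\theta\ne0$.

**Step 4: $\theta=\mathrm{id}$.** By (T) and the first identity in (6), every linear map $G:H\to H$ has trace $\lambda\big(S(G(\Lambda_2))\Lambda_1\big)$. For $p\in H^*$ put $R_p(h)=h_1p(h_2)$. Then
$$\operatorname{tr}(\theta R_p)=\lambda\big(S^{-1}(\Lambda_2)\Lambda_1\big)\,p(\Lambda_3)=\lambda(1)\,p(\Lambda).\tag{10}$$
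Taking $p=\varepsilon$ gives $\lambda(1)=\operatorname{tr}\theta\ne0$. Evaluating (8) at $1$ now gives $g=1$, so $\theta^2=\mathrm{id}$ by (9).

The module $H\otimes H$ is free of rank $N$, by the bijection $a\otimes b\mapsto a_1\otimes a_2b$, whose inverse is $a\otimes b\mapsto a_1\otimes S(a_2)b$. So $p=\chi_R/N$ is idempotent, and hence so is $R_p$. Since $\chi_R\circ\theta=\chi_R$, the projection $R_p$ commutes with the involution $\theta$. Therefore $\operatorname{tr}(\theta R_p)$ is an integer.

We have $\chi_R(\Lambda)=\dim\Lambda H=1$, so by (10) this integer is $(\operatorname{tr}\theta)/N$, which is nonzero. An involution of an $N$-dimensional space whose trace is a nonzero multiple of $N$ is $\pm\mathrm{id}$. Since $\theta(1)=1$, we conclude that $S^2=\mathrm{id}$. ∎
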